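\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\E}{\mathrm E}
\DeclareMathOperator{\Var}{Var}

\title{Sum-free subsets of Euclidean balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma(K)$ denote the supremum of the densities of sum-free subsets of a convex body $K$. Ghosal and Tsarev conjectured that $\sigma(K)\le 1/2$ whenever $K=-K$, and pointed out that this is open even for the Euclidean ball $B^d$. We prove the conjecture for balls of every dimension $d\ge 4$. We also show that $1/2$ is not the right constant for balls: one has $\sigma(B^d)\le \frac25+\frac 8{d+2}$, while the best previous bound was $\frac12+e^{-cd}$. The same argument shows that a sum-free set has Gaussian measure at most $2/5$ in every dimension.
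\end{abstract}

\section{Introduction}

A subset $A$ of an abelian group is called \underline{sum-free} if there are no $x,y,z\in A$ with $x+y=z$. For a Borel probability measure $\mu$ on $\R^d$ let $\sigma(\mu)$ be the supremum of $\mu(A)$ over all sum-free Borel sets $A$. If $\mu$ is the uniform measure on a convex body $K$, then we write $\sigma(K)$. If it is the uniform measure on the unit sphere $S^{n-1}\subset\R^n$, then we write $s_n$. The unit ball in $\R^d$ is denoted by $B^d$, and the standard Gaussian measure by $\gamma_d$.

In 1965 Erd\H os \cite{Er} proved that any $N$ non-zero integers contain a sum-free subset of size at least $N/3$. Since then the largest sum-free sets have been studied in many settings. For finite abelian groups the determination of their size was completed by Green and Ruzsa \cite{GR}. For the cube $[0,1]^d$ and its lattice version the problem was solved by Elsholtz and Rackham \cite{ER} for $d=2$, by Lepsveridze and Sun for $d=3,4$, and recently by Keevash and Lim \cite{KL} for all $d$.

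Ghosal and Tsarev \cite{GT} took up the case of bodies that are symmetric about the origin. Here there are two basic constructions.\vskip+0.1cm

\noindent\textbf{Example 1. } The set $\{x\in\R^d: \xi x_1\in(\frac13,\frac23)+\mathbb Z\}$ is sum-free for every $\xi$. Letting $\xi\to\infty$, we get $\sigma(K)\ge \frac13$ for any convex body $K$, and also $\sigma(\gamma_d)\ge\frac13$.\vskip+0.1cm

\noindent\textbf{Example 2. } The set $\{x\in[-1,1]^d: |x_1|>\frac12\}$ is sum-free and occupies half of the cube.\vskip+0.1cm

It is shown in \cite{GT} that Example 2 is optimal, and it is conjectured that no symmetric body does better.

\begin{conj}[Ghosal and Tsarev \cite{GT}] If $K=-K$ is a convex body, then $\sigma(K)\le\frac12$.
\end{conj}

The authors of \cite{GT} singled out the Euclidean ball as a case that they could not settle. They obtained the following approximate result.

\begin{thm}[Ghosal and Tsarev \cite{GT}]\label{thmGT} There is $c>0$ such that $\sigma(B^d)\le \frac12+e^{-cd}$ for all sufficiently large $d$.
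\end{thm}

They also raised the possibility that this bound is far from optimal. Thus two problems remained for the ball: whether the conjecture holds for it, and whether $1/2$ is the true asymptotic value. In this paper we solve the first problem for all $d\ge4$ and answer the second in the negative. Both answers come from results on spheres.

\begin{thm}\label{thm1} For every $n\ge 6$ we have $s_n<\frac12$.
\end{thm}

\begin{thm}\label{thm2} For every $n\ge 2$ we have $s_n\le \frac25+\frac 8n$.
\end{thm}

\begin{cor}\label{cor1} We have
\begin{equation}\label{eqball}
\sigma(B^d)<\frac12\ \ \text{ for } d\ge4,\qquad\text{and}\qquad \sigma(B^d)\le\frac25+\frac8{d+2}\ \ \text{ for all } d.
\end{equation}
The same bounds hold for any Cartesian product of origin-centred ellipsoids, each of dimension at least $d$. Moreover, $\sigma(\gamma_d)\le\frac25$ for all $d$.
\end{cor}

The case $d=1$ of the conjecture is covered by the result on cubes. Our method does not reach the balls of dimensions $2$ and $3$, and it does not close the gap between $1/3$ and $2/5$.

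Let us compare this with a related problem of Bukh, who asked for the largest measure of a subset of $S^{n-1}$ with no solution to $x+y+z=0$. D\'ucz \cite{D}, Ge and Xu \cite{GX}, and Ghosal and Tsarev \cite{GT} independently proved the bound $\frac12+O(\frac1n)$, and an open hemisphere shows that $1/2$ cannot be lowered there. That bound follows by averaging a directed version of Mantel's theorem over random rotations of the vectors $(e_i-e_j)/\sqrt2$.

We average over the vectors $(e_i\pm e_j)/\sqrt2$. This configuration also has sum-free subsets of density $1/2$, so it is not enough to count the points of $A$ in it. The gain comes from the fact that $e_i+e_j$ and $e_i-e_j$ are orthogonal, and orthogonal vectors fall into $A$ almost independently. We prove local inequalities which show that, for a dense sum-free set, they must be noticeably dependent.\\

The paper is organized as follows. In Section 2 we collect the tools and deduce Corollary~\ref{cor1}. In Section 3 we prove Theorem~\ref{thm1}, and in Section 4 we prove Theorem~\ref{thm2}. In Section 5 we discuss the limits of the method.

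\section{Basic tools}

We start by reducing the other measures to spheres.

\begin{lem}\label{lemlin} Let $\theta$ be uniform on $S^{n-1}$ and let $M:\R^n\to\R^d$ be a random linear map, independent of $\theta$. If $M\theta$ has law $\mu$, then $\sigma(\mu)\le s_n$.
\end{lem}
\begin{proof} If $A\subset \R^d$ is sum-free, then so is $M^{-1}(A)$. Hence $\Pr[M\theta\in A\mid M]\le s_n$, and it remains to average over $M$.
\end{proof}

Taking for $M$ a uniformly random isometric embedding of $\R^n$ into $\R^{n+1}$, we get
\begin{equation}\label{eqmon} s_{n+1}\le s_n.\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor1}] Recall that the projection of the uniform measure on $S^{d+1}$ to the first $d$ coordinates is the uniform measure on $B^d$. Since $\sigma$ is invariant under invertible linear maps, it is enough to consider $K=B^{d_1}\times\ldots\times B^{d_r}$ with all $d_i\ge d$. Let $J_i:\R^{d+2}\to\R^{d_i+2}$ be independent uniformly random isometric embeddings, and let $\pi_i$ be the projection to the first $d_i$ coordinates. For every unit vector $\theta$ the point $(\pi_1J_1\theta,\ldots,\pi_rJ_r\theta)$ is uniform in $K$. Thus $\sigma(K)\le s_{d+2}$, and Theorems~\ref{thm1} and~\ref{thm2} apply.

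If $M$ is a $d\times n$ matrix with independent standard Gaussian entries, then $M\theta$ has law $\gamma_d$. Therefore $\sigma(\gamma_d)\le s_n$ for every $n$, and we let $n\to\infty$.
\end{proof}

A set $A$ is \underline{symmetric} if $A=-A$. The next argument is taken from \cite{GT}.

\begin{lem}\label{lemsym} If $0<\alpha<s_n$, then there is a symmetric sum-free Borel set $A\subset S^{n-1}$ of measure exactly $\alpha$.
\end{lem}
\begin{proof} Take a sum-free set of measure greater than $\alpha$. One of two opposite open hemispheres contains at least half of it, and so contains a sum-free set $A'$ of measure $\alpha/2$. Put $A:=A'\cup(-A')$. Suppose that $\pm x\pm y\pm z=0$ with $x,y,z\in A'$. The signs are not all equal, because $A'$ lies in an open hemisphere. Thus one of $x,y,z$ is the sum of the other two, a contradiction.
\end{proof}

Let us now describe the configuration over which we average. Fix a symmetric sum-free set $A\subset S^{n-1}$, and let $e_1,\ldots,e_n$ be the columns of a Haar-random matrix from $SO(n)$. The \underline{multiplicity} of a pair $ij$ of distinct elements of $[n]:=\{1,\ldots,n\}$ is
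$$\Big|A\cap\Big\{\frac{e_i+e_j}{\sqrt2},\frac{e_i-e_j}{\sqrt2}\Big\}\Big|.$$
As $A$ is symmetric, it does not depend on the order of $i$ and $j$. A pair is called \underline{empty}, \underline{single} or \underline{double} if its multiplicity is $0$, $1$ or $2$, respectively. Let $G$ be the graph on $[n]$ whose edges are the non-empty pairs. We use the fact that $A$ is sum-free only through the following claim.

\begin{cla}\label{cladouble} No double pair lies in a triangle of $G$.
\end{cla}
\begin{proof} Suppose that $ik$ and $jk$ are non-empty. Then $x=(e_i+\varepsilon e_k)/\sqrt2$ and $y=(e_j+\varepsilon' e_k)/\sqrt2$ belong to $A$ for some signs $\varepsilon,\varepsilon'$. Since $-\varepsilon\varepsilon' y\in A$, the vector $x-\varepsilon\varepsilon' y=(e_i-\varepsilon\varepsilon' e_j)/\sqrt2$ is not in $A$. Hence $ij$ is not double.
\end{proof}

Finally, we recall some standard facts on spherical harmonics (see \cite{DX}). For $n\ge3$ let $P_{k,n}$ be the Gegenbauer polynomial $C_k^{(n-2)/2}$, normalized by $P_{k,n}(1)=1$. Let $f=\sum_k f_k$ be the expansion of a real function $f\in L^2(S^{n-1})$ into spherical harmonics. If $(x,y)$ is a random pair of unit vectors with a rotation-invariant law, then the Funk--Hecke formula gives
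\begin{equation}\label{eqfh}\E[f(x)f(y)]=\sum_{k\ge0}\|f_k\|^2\,\E\big[P_{k,n}(\langle x,y\rangle)\big].\end{equation}
Here the norms are taken with respect to the uniform probability measure, so $f_0$ is the mean of $f$. We have $P_{k,n}(0)=0$ for odd $k$, and
\begin{equation}\label{eqzero}P_{2j,n}(0)=(-1)^j\prod_{i=1}^j\frac{2i-1}{n+2i-3}.\end{equation}
In particular, $|P_{k,n}(0)|\le\frac1{n-1}$ for all $k\ge1$.

\section{The proof of Theorem~\ref{thm1}}

By \eqref{eqmon} we may put $n=6$. We show that $s_6\le\alpha:=\frac12-\frac1{4000}$. Assume the contrary, and take a symmetric sum-free set $A\subset S^5$ of measure $\alpha$. Let $g$ be equal to $1$ on $A$ and to $-1$ elsewhere. For a uniformly random orthonormal quadruple $u_1,\ldots,u_4$ in $\R^6$ put
$$m_j:=\E[g(u_1)\cdots g(u_j)],\qquad j=1,2,4.$$
Thus $m_1=2\alpha-1=-\frac1{2000}$. Note that for any two disjoint pairs $ij,kl$ the vectors $(e_i\pm e_j)/\sqrt2$, $(e_k\pm e_l)/\sqrt2$ form such a quadruple.

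We get two lower bounds on $m_4$ from the subgraphs of $G$ on four and five vertices, and an upper bound from \eqref{eqfh}. A linear combination of the three will be contradictory. (Averaged local inequalities were combined in this manner by Kleitman \cite{Kl} for families of sets, and Frankl and Kupavskii \cite{FK} verified such inequalities by transferring charge.)\\

\textbf{Stage 1. Four vertices.}

\begin{cla}\label{cla4} We have
\begin{equation}\label{eq4}3m_4+6m_2\ge 1+24m_1.\end{equation}
\end{cla}
\begin{proof} Consider the three perfect matchings $\{12,34\}$, $\{13,24\}$, $\{14,23\}$ on $[4]$. The \underline{weight} $k$ of a matching is the sum of the multiplicities of its two pairs. Give each matching a charge according to the following table.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
weight&$0$&$1$&$2$&$3$&$4$\\
\hline
charge&$-32$&$-8$&$0$&$16$&$16$\\
\hline
\end{tabular}
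\end{center}
We claim that the total charge is never positive. This is clear if all weights are at most $2$. If some matching has weight $0$, then it absorbs the charge of the other two. In the remaining case we may assume that $12$ is double, $34$ is non-empty, and both other matchings have positive weight. By Claim~\ref{cladouble}, each of the vertices $3,4$ is joined to at most one of $1,2$. Hence the non-empty pairs between $\{1,2\}$ and $\{3,4\}$ are either exactly $13,14$ or exactly $23,24$. Together with $34$ they form a triangle, so all three are single. The weights are then $3,1,1$, and the total charge is $16-8-8=0$.

Let $g_1,\ldots,g_4$ be the values of $g$ on the four vectors of a matching, so that exactly $k$ of them are equal to $1$. Substituting $k=0,\ldots,4$, one checks that the charge equals
$$1+6\sum_i g_i-\sum_{i<j}g_ig_j-3g_1g_2g_3g_4.$$
Thus each matching has expected charge $1+24m_1-6m_2-3m_4$, and \eqref{eq4} follows.
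\end{proof}

\textbf{Stage 2. Five vertices.}

\begin{cla}\label{cla5} We have
\begin{equation}\label{eq5}15m_4+11m_2\ge 4+110m_1.\end{equation}
\end{cla}
\begin{proof} Let $n_0,n_1,n_2$ be the numbers of empty, single and double pairs in $[5]$, so that $n_0+n_1+n_2=10$. View these ten pairs as the vertices of the Petersen graph, two pairs being adjacent if they are disjoint. Let $q$ be the number of its edges that join a single pair to a pair that is not single. We first prove that
\begin{equation}\label{eqloc}5q\le 11T,\qquad\text{where}\quad T:=3n_0-2n_2=5n_0+2n_1-20.\end{equation}

The Petersen graph is $3$-regular, and so
$$q\le 3n_1,\qquad q\le 3(n_0+n_2),\qquad q\equiv n_1\pmod 2.$$
Moreover, $q\le12$. Indeed, the Petersen graph has twelve $5$-cycles, each of its $15$ edges lies in four of them, and every $5$-cycle has an edge outside the cut. Let $G'$ be the subgraph of $G$ induced on $[5]$. We distinguish three cases.\vskip+0.1cm

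\textbf{a) There are no double pairs.} Then $q\le 3n_0=T$.\vskip+0.1cm

\textbf{b) $G'$ is triangle-free.} By Mantel's theorem $n_0\ge4$. Hence $T\ge 2n_1$, and $5q\le15n_1\le 11T$.\vskip+0.1cm

\textbf{c) There is a double pair, and $G'$ contains a triangle.} By Claim~\ref{cladouble}, all edges of a triangle are single, and each of the three vertices outside the double pair is non-adjacent to one of its ends. Thus $n_1\ge3$ and $n_0\ge3$. If $n_0\ge4$, then $T\ge6$ and $5q\le 60\le 11T$.

Suppose that $n_0=3$. Then $G'$ has seven edges and contains at least two triangles. Indeed, otherwise the removal of one edge would leave a triangle-free graph with six edges, which is $K_{2,3}$, but adding any edge to $K_{2,3}$ creates at least two triangles. Therefore $n_1\ge5$. If $n_1\ge6$, then $T\ge7$ and we are done. If $n_1=5$, then $T=5$ and $q$ is odd, so $q\le11$. This proves \eqref{eqloc}.\vskip+0.1cm

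An edge of the Petersen graph is counted by $q$ exactly when the product of the four corresponding values of $g$ is $-1$. Consequently,
$$\E[q]=\frac{15}2(1-m_4),\qquad \E[n_0]=\frac52(1-2m_1+m_2),\qquad \E[n_2]=\frac52(1+2m_1+m_2).$$
Taking expectations in \eqref{eqloc}, we get $15(1-m_4)\le 11(1-10m_1+m_2)$, which is \eqref{eq5}.
\end{proof}

\textbf{Stage 3. The upper bound.}\vskip+0.1cm

Let $\Sigma$ be the unit sphere of the $4$-dimensional subspace orthogonal to $u_3$ and $u_4$. Let $h$ be the mean of $g$ on $\Sigma$, and put $\rho:=\E[h^2]$.

\begin{cla}\label{claup} We have
\begin{equation}\label{equp}5m_4+4m_2\le 1+8\rho.\end{equation}
\end{cla}
\begin{proof} Given $u_3,u_4$, the vectors $u_1,u_2$ form a uniformly random orthonormal pair in $\Sigma$. By \eqref{eqzero} we have $P_{2j,4}(0)=\frac{(-1)^j}{2j+1}$, so $P_{k,4}(0)\le\frac15$ for $k\ge1$. Applying \eqref{eqfh} on $\Sigma$, we get
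$$\varphi:=\E[g(u_1)g(u_2)\mid u_3,u_4]\le h^2+\frac{1-h^2}5=\frac{1+4h^2}5.$$
The random variable $\psi:=1+g(u_3)g(u_4)$ takes the values $0$ and $2$. Therefore,
$$m_2+m_4=\E[\varphi\psi]\le\frac15\E[\psi]+\frac45\E[h^2\psi]\le\frac{1+m_2}5+\frac85\rho.\qedhere$$
\end{proof}

\begin{cla}\label{claspec} We have
\begin{equation}\label{eqspec}17m_2+48\rho\le\frac{99}{35}+65m_1^2.\end{equation}
\end{cla}
\begin{proof} The function $g$ is even. Let $w_j$ be the squared norm of its harmonic component of degree $2j$. Then $\sum_jw_j=1$ and $w_0=m_1^2$. By \eqref{eqfh} and \eqref{eqzero},
$$m_2=\sum_{j\ge0}\frac{3(-1)^j}{(2j+1)(2j+3)}\,w_j.$$

Next, $\rho=\E[g(x)g(y)]$, where $x,y$ are independent uniform points of the random sphere $\Sigma$. The law of $(x,y)$ is rotation-invariant, and $t=\langle x,y\rangle$ has density $\frac2\pi\sqrt{1-t^2}$. The Chebyshev polynomials $U_i$ of the second kind are orthogonal with respect to this density, and
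$$C^2_{2j}=\frac12U'_{2j+1}=\sum_{i=0}^j(2i+1)U_{2i},\qquad C_{2j}^2(1)={2j+3\choose3}.$$
Hence $\E[C^2_{2j}(t)]=1$, and \eqref{eqfh} gives
$$\rho=\sum_{j\ge0}\frac{w_j}{{2j+3\choose 3}}=\sum_{j\ge0}\frac{3}{(j+1)(2j+1)(2j+3)}\,w_j.$$
Thus the coefficient of $w_j$ in $17m_2+48\rho$ is
$$\frac3{(2j+1)(2j+3)}\Big(17(-1)^j+\frac{48}{j+1}\Big).$$
For $j=0,1,2$ it equals $65$, $\frac75$, $\frac{99}{35}$, respectively, and for $j\ge3$ it is at most $\frac{3\cdot29}{63}<2$. This implies \eqref{eqspec}.
\end{proof}

Multiply \eqref{eq4} by $5$ and add \eqref{eq5}. Using \eqref{equp} and then \eqref{eqspec}, we obtain
$$9+230m_1\le 30m_4+41m_2\le 6+48\rho+17m_2\le 6+\frac{99}{35}+65m_1^2.$$
For $m_1=-\frac1{2000}$ the left-hand side equals $8.885$, while the right-hand side is less than $8.83$. This contradiction proves Theorem~\ref{thm1}.

\section{The proof of Theorem~\ref{thm2}}

In this section we use the whole graph $G$. Claim~\ref{cladouble} leads to the question of how many edges of a dense graph can avoid all triangles. It was answered asymptotically by F\"uredi and Maleki.

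\begin{thm}[F\"uredi and Maleki \cite{FM}]\label{thmFM} Suppose that a graph has $N$ vertices and $m>N^2/4$ edges. Then there are non-negative integers $a,b,c$ with $a+b+c=N$ and ${a\choose2}+ab+bc\ge m$, such that at most $bc+O(N)$ edges of the graph lie in no triangle. The implied constant is absolute.
\end{thm}

We need the following consequence, which has no error term.

\begin{lem}\label{lemgraph} Suppose that a graph on $n$ vertices has $\eta n^2/2$ edges, and that some $\delta n^2/2$ of them lie in no triangle. Then
\begin{equation}\label{eqgraph}\frac{\eta+\delta}2\le\frac25+4\Big(\delta-\frac4{25}\Big)^2.\end{equation}
\end{lem}
\begin{proof} We first find reals $b,c\ge0$ with $b+c\le1$ such that
\begin{equation}\label{eqbc}\delta\le2bc\qquad\text{and}\qquad 1-\eta\ge(b-c)^2+2c(1-c).\end{equation}
If $\eta\le\frac12$, then take $b=c=\frac12$. Otherwise, replace each vertex by an independent set of size $r$ and each edge by a complete bipartite graph. This preserves $\eta$ and $\delta$. Apply Theorem~\ref{thmFM}, normalize, and let $r\to\infty$ along a suitable subsequence. We get reals $a,b,c\ge0$ with $a+b+c=1$, $\delta\le2bc$ and $\eta\le a^2+2ab+2bc$. The last inequality says that $1-\eta\ge b^2+c^2+2ac=(b-c)^2+2c(1-c)$.

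If $c>b$, then $c(1-c)-b(1-b)=(c-b)(1-b-c)\ge0$, so we may interchange $b$ and $c$. Thus we may assume that $c\le\frac12$. Now multiplying $b$ and $c$ by a common factor from $[0,1]$ preserves the second inequality in \eqref{eqbc}, so we may also assume that $\delta=2bc$.

Put $y:=b-2c$ and $\Delta:=\delta-\frac4{25}$. Then \eqref{eqbc} gives
\begin{equation}\label{eqy}1-\eta-\delta\ge \frac15+y^2-5\Big(c-\frac15\Big)^2.\end{equation}
Since $\delta=2cy+4c^2$, the Cauchy--Schwarz inequality yields
$$16\Big(c+\frac15\Big)^2\Big(c-\frac15\Big)^2=(\Delta-2cy)^2\le\Big(\frac18+4c^2\Big)(8\Delta^2+y^2).$$
We have $5(\frac18+4c^2)\le16(c+\frac15)^2$, because $\frac58<\frac{16}{25}$ and $4c^2\le\frac{32}5c$. Hence $5(c-\frac15)^2\le8\Delta^2+y^2$. Substituting this in \eqref{eqy}, we get $1-\eta-\delta\ge\frac15-8\Delta^2$, which is \eqref{eqgraph}.
\end{proof}

In order to average \eqref{eqgraph} we have to know that the number of double pairs is concentrated. The next lemma is a variance form of the Brascamp--Lieb type inequalities of Carlen, Lieb and Loss \cite{CLL} and of Barthe, Cordero-Erausquin, Ledoux and Maurey \cite{BCLM}. We include the short proof.

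\begin{lem}\label{lemvar} For $1\le i<j\le n$ let $F_{ij}\in L^2(SO(n))$ be a real function that depends only on the $i$-th and $j$-th columns. Then
$$\Var\Big(\sum_{i<j}F_{ij}\Big)\le(2n-3)\sum_{i<j}\Var(F_{ij}).$$
\end{lem}
\begin{proof} Let $R_{ab}(t)$ be the rotation by the angle $t$ in the coordinate plane $ab$, and put $X_{ab}F(U):=\frac d{dt}F(UR_{ab}(t))|_{t=0}$. The Laplacian $L=-\sum_{a<b}X_{ab}^2$ commutes with right translations. The space $L^2(SO(n))$ is the orthogonal sum of its eigenspaces, which consist of smooth functions, and its kernel consists of the constants.

Fix an eigenvalue $\lambda>0$, and let $H_{ij}$ be the projection of $F_{ij}$ to its eigenspace. If $\{i,j\}\cap\{a,b\}=\emptyset$, then $F_{ij}$ is invariant under right multiplication by $R_{ab}(t)$. The same is then true of $H_{ij}$, and so $X_{ab}H_{ij}=0$. Exactly $2n-3$ pairs $\{i,j\}$ meet a given pair $\{a,b\}$. By the Cauchy--Schwarz inequality,
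$$\lambda\Big\|\sum_{i<j}H_{ij}\Big\|^2=\sum_{a<b}\Big\|\sum_{i<j}X_{ab}H_{ij}\Big\|^2\le(2n-3)\sum_{a<b}\sum_{i<j}\|X_{ab}H_{ij}\|^2=(2n-3)\lambda\sum_{i<j}\|H_{ij}\|^2.$$
Divide by $\lambda$ and sum over all positive eigenvalues.
\end{proof}

We are ready to prove the theorem. Put $x:=8/n$ and $\alpha:=\frac25+x$, and assume that $s_n>\alpha$. Since $s_n\le1$, we have $n\ge14$. Theorem~\ref{thm1} then gives $\alpha<\frac12$, that is, $x<\frac1{10}$. Take a symmetric sum-free set $A\subset S^{n-1}$ of measure $\alpha$. Let $\eta n^2/2$ be the number of edges of $G$, and let $\delta n^2/2$ be the number of double pairs. By Claim~\ref{cladouble}, the inequality \eqref{eqgraph} holds for every outcome.

The sum of all multiplicities is $(\eta+\delta)n^2/2$, and each pair has expected multiplicity $2\alpha$. Hence
\begin{equation}\label{eqmean}\E\Big[\frac{\eta+\delta}2\Big]=\Big(1-\frac1n\Big)\alpha\ge\alpha-\frac1{2n}=\frac25+\frac{15}{16}x.\end{equation}

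Let $p$ be the probability that a given pair is double. Applying \eqref{eqfh} and \eqref{eqzero} to the indicator function of $A$, we get
$$|p-\alpha^2|\le\frac{\alpha(1-\alpha)}{n-1}\le\frac1{4(n-1)}.$$
As $\E[\delta]=(1-\frac1n)p$, it follows that $|\E[\delta]-\alpha^2|\le\frac1{4n}+\frac{\alpha^2}n\le\frac x{16}$. We also have $0\le\alpha^2-\frac4{25}=x(\alpha+\frac25)\le\frac9{10}x$. Therefore $|\E[\delta]-\frac4{25}|\le x$.

Lemma~\ref{lemvar}, applied to the indicators of the events ``$ij$ is double'', gives
$$\Var(\delta)\le\frac4{n^4}\,(2n-3){n\choose2}\cdot\frac14\le\frac1n=\frac x8.$$
Taking expectations in \eqref{eqgraph} and using $x<\frac1{10}$, we conclude that
$$\E\Big[\frac{\eta+\delta}2\Big]\le\frac25+4\Big(x^2+\frac x8\Big)\le\frac25+\frac9{10}x.$$
This contradicts \eqref{eqmean}, and Theorem~\ref{thm2} is proved.

\section{Discussion}

By \eqref{eqmon} the sequence $s_n$ converges, and Example 1, Lemma~\ref{lemlin} and Theorem~\ref{thm2} show that
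$$\frac13\le\sup_d\sigma(\gamma_d)\le\lim_{n\to\infty}s_n\le\frac25.$$
We do not know the value of the limit, and we know of no construction that shows it to be larger than $1/3$.

The constant $2/5$ is the density of the sum-free set $\{2,3\}$ in $\mathbb Z_5$, and this is the reason why our argument stops there. Choose independent uniform $\xi_1,\ldots,\xi_n\in\mathbb Z_5$, and select the vector $\pm e_i\pm e_j$ if the corresponding sum $\pm\xi_i\pm\xi_j$ lies in $\{2,3\}$. The selected vectors form a symmetric sum-free set, and each vector is selected with probability $2/5$. Pairwise orthogonal vectors of this form are linearly independent modulo $5$, so they are selected independently. Thus even exact independence of orthogonal vectors cannot give a better bound on this configuration. A natural next step is to add vectors such as $e_1+2e_2$ and $2e_1-e_2$, which are orthogonal over the reals but proportional modulo $5$.

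In low dimensions the obstacle is Claim~\ref{claup}. On $S^4$ the constant $\frac15$ in its proof has to be replaced by $P_{4,3}(0)=\frac38$, and the resulting bound no longer contradicts \eqref{eq4} and \eqref{eq5}. It would be interesting to decide whether $s_4\le\frac12$. By \eqref{eqmon} and Lemma~\ref{lemlin}, this would extend the bound $\sigma(B^d)\le\frac12$ to $d=2$ and $d=3$.

\end{document}
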